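\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{dichotomy}{Dichotomy}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\SP}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\te}{\theta}
\newcommand{\T}{\Theta}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[Multisecants and singularities of the theta divisor]
{Multisecants of the Kummer variety and singularities of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\T)$ be a simple principally polarized complex abelian variety of
dimension $g$, and let $\kappa$ be its Kummer map. A question going back to
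Beauville and Debarre is whether the existence of $m+2$ points $\kappa(a_i)$ on
an $m$-plane forces $\dim\Sing\T\ge g-2m-2$. We prove that it does, provided
that no nonzero point $a_i\pm a_j$ has order less than $(m+2)^2$, and that
$\dim\Sing\T\ge g-O(m\log m)$ in every case. Without a restriction on torsion
the answer is negative: we construct counterexamples with $m=6$ and
$\End(X)=\mathbb Z$.
\end{abstract}

\maketitle

\section*{Introduction}

We first recall how secants of Kummer varieties are expressed by theta
functions. Let $(X,\T)$ be an indecomposable principally polarized complex
abelian variety of dimension $g$, with $\T=\{\te=0\}$ symmetric. In a suitable
basis $\vartheta_1,\dots,\vartheta_{2^g}$ of $H^0(X,\OO(2\T))$, Riemann's
addition formula reads
\begin{equation}\label{add}
\te(z+a)\,\te(z-a)=\sum_{j}\vartheta_j(z)\,\vartheta_j(a)\,.
\end{equation}
The $\vartheta_j$ define the Kummer map $\kappa:X\to\PP^{2^g-1}$, whose fibres
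are the pairs $\pm a$. An \emph{$(m+2)$-secant $m$-plane} is an $m$-plane
containing $m+2$ distinct points $\kappa(a_1),\dots,\kappa(a_{m+2})$. By
(\ref{add}), such a plane exists exactly when there is a nontrivial relation
\begin{equation}\label{sec}
\sum_{i=1}^{m+2}c_i\,\te(z+a_i)\,\te(z-a_i)=0\,,\qquad c_i\in\C\,.
\end{equation}

There are two classical sources of such relations. On a Jacobian, Fay's
identity \cite{fay} gives (\ref{sec}) with $m=1$. On a Prym variety one has
(\ref{sec}) with $m=2$, see \cite{bd2}. The same two families are also known for
the singularities of their theta divisors: a Jacobian satisfies
$\dim\Sing\T\ge g-4$, which is the basis of the approach of Andreotti and Mayer
to the Schottky problem \cite{am}, and a Prym variety satisfies
$\dim\Sing\T\ge g-6$. (Here and below, such an inequality asserts nothing when
its right-hand side is negative.)

Beauville and Debarre proposed to continue this pattern into a stratification
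of the moduli space of abelian varieties (\cite{bd2}, \cite{deb1}; see also
\cite{ab1}). The comparison of the secant strata with the Andreotti--Mayer loci
is the following question.

\vskip 0.2cm
{\sl Suppose that $\kappa(X)$ has an $(m+2)$-secant $m$-plane. Does it follow
that}
\begin{equation}\label{BD}
\dim\Sing\T\ \ge\ g-2m-2\ ?
\end{equation}

For $m=1$ Beauville and Debarre showed that it does \cite{bd1}, and Krichever
later proved that $X$ is then a Jacobian \cite{kri}. For $m\ge2$ the results we
know of require more than one secant. Grushevsky and Krichever characterize Prym
varieties by a symmetric pair of quadrisecant planes \cite{gk}. For arbitrary
$m$, Debarre \cite{deb1} treats one-parameter families of secants, under
hypotheses of general position and with $\End(X)=\mathbb Z$. Aburto removes the
last hypothesis from the computation of the class of the parameter curve
\cite{ab1}, and obtains such a curve from $m$ suitably related secants, one of
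them degenerate \cite{ab2}.

An elliptic curve of degree $m$ in $X$ is mapped by $\kappa$ into an $m$-plane,
so abelian subvarieties produce secants for trivial reasons. We therefore take
$X$ to be simple. We show that the answer then depends on torsion: it is
affirmative, for every $m$ and for a single secant, away from torsion points of
small order, and it is negative in general.

\begin{theorem}\label{t1}
Let $(X,\T)$ be a simple principally polarized abelian variety of dimension
$g$, and let $\kappa(a_1),\dots,\kappa(a_{m+2})$ be distinct points lying on an
$m$-plane. Assume either of the following.
\begin{enumerate}
\item[(a)] No nonzero point $a_i\pm a_j$, with $1\le i,j\le m+2$, has order
less than $(m+2)^2$.
\item[(b)] The group generated by the $a_i$ has cyclic torsion subgroup.
\end{enumerate}
Then $\dim\Sing\T\ge g-2m-2$.
\end{theorem}

\begin{theorem}\label{t2}
Let $(X,\T)$ be a simple principally polarized abelian variety of dimension $g$
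whose Kummer variety has an $(m+2)$-secant $m$-plane. Then
\[
\dim\Sing\T\ \ge\ g-(2m+4)\bigl(1+\log(2m+4)\bigr)\,.
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $k\ge16$ be divisible by $4$. There is a principally polarized abelian
variety $(X,\T)$ of dimension $g=k(k-1)$, with $\End(X)=\mathbb Z$, whose Kummer
variety has an $8$-secant $6$-plane through the images of eight points of order
$4$, and such that $\dim\Sing\T\le g-16$. Thus (\ref{BD}) fails for $m=6$.
\end{theorem}

The first two theorems come from reading (\ref{sec}) as an algebraic dependence
among translates of $\te$, and from passing to the dual variety. That
algebraic dependence forces singularities in bounded codimension is, for
polynomials, a principle of Ananyan and Hochster \cite{ah}; we do not use their
results. The examples in Theorem \ref{t3} are isogenous to Prym varieties of
ramified double coverings. Their theta divisors are described through isotropic
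subspaces for a residue form, a technique due to Mumford \cite{mum1} (see also
\cite{dp}).

\section{The torus of multipliers}

In this section and in the next one $X=\C^g/\Gamma$ is simple. Let $H$ be the
hermitian form of the polarization, and take for $\te$ the canonical theta
function, with Appell--Humbert factor of automorphy $j(\omega,z)$. For
$b\in\C^g$ we put
\[
\te_b(z)=e^{-\pi H(z,b)}\,\te(z+b)\,,\qquad
\chi_b(\omega)=e^{2\pi i\,\mathrm{Im}\,H(b,\omega)}\,.
\]
Then $\te_b(z)\te_{-b}(z)=\te(z+b)\te(z-b)$, and
\begin{equation}\label{mult}
\te_b(z+\omega)=j(\omega,z)\,\chi_b(\omega)\,\te_b(z)\,,\qquad\omega\in\Gamma\,.
\end{equation}
Up to a nonzero constant, $\te_b$ depends only on the image of $b$ in $X$, and
$b\mapsto\chi_b$ is an isomorphism of $X$ onto the group of unitary characters
of $\Gamma$.

For a finite set $S\subset X$ and for $\lambda\in\C^S$ we write
\[
f=(\te_b)_{b\in S}\,,\qquad f_\lambda=\sum_{b\in S}\lambda_b\te_b\,,\qquad
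\Sing f_\lambda=\{z\in\C^g\mid f_\lambda(z)=0,\ df_\lambda(z)=0\}\,,
\]
and we set $d(\lambda)=\dim\Sing f_\lambda$. If $\lambda$ is a coordinate
vector, then $d(\lambda)=\dim\Sing\T$.

We call $S$ a \emph{packet} if all differences of its points are torsion. In
that case the characters $\chi_b$, $b\in S$, agree on a sublattice $\Gamma'$ of
finite index, and the $\te_b$ are sections of a single line bundle on the simple
abelian variety $X'=\C^g/\Gamma'$. Hence $d(\lambda)$ is upper semicontinuous
in the Zariski topology of $\C^S$, and $f$ defines a rational map from $X'$ to
$\PP(\C^S)$. We denote by $Y_S$ the closure of its image. The aim of this
section is to reduce our problem to packets.

\begin{dichotomy}
Let $\kappa(a_1),\dots,\kappa(a_{m+2})$ be distinct points on an $m$-plane. If
(\ref{BD}) fails, then there is a packet
$S\subset\{\pm a_1,\dots,\pm a_{m+2}\}$ such that
\begin{equation}\label{dep}
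\dim Y_S\le |S|-2\qquad\text{and}\qquad\dim Y_S\le 2m+1\,.
\end{equation}
\end{dichotomy}

For the proof, let $S$ be any finite subset of $X$. It is the disjoint union of
its maximal packets $\alpha$, and we write $\lambda_\alpha$ for the component of
$\lambda$ in $\C^\alpha\subset\C^S$. Let $T\subset(\C^*)^S$ be the Zariski
closure of the group of multipliers $\chi(\omega)=(\chi_b(\omega))_{b\in S}$.
It acts diagonally on $\PP(\C^S)$. For a $T$-orbit $O$ we set
\[
\Sigma(O)=\{(z,[\mu])\in\C^g\times O\mid z\in\Sing f_\mu\}\,.
\]

\begin{Lemma}\label{l1}
Let $\lambda\in(\C^*)^S$ and $c\le g$. Suppose that $\Sigma(T[\lambda])$ has a
component of codimension at most $c$ in $\C^g\times T[\lambda]$. Then
$d(\lambda_\alpha)\ge g-c$ for some maximal packet $\alpha\subset S$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ act on $\C^g\times\PP(\C^S)$ by
$(z,[\mu])\mapsto(z+\omega,[\chi(\omega)^{-1}\mu])$. The quotient is the
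projectivization of a direct sum of elements of $\Pic^0(X)$, so it is a
projective variety. By (\ref{mult}) the closed analytic condition
$z\in\Sing f_\mu$ is $\Gamma$-invariant. By Chow's theorem, each
$\Sigma(O)/\Gamma$ is therefore a locally closed algebraic subset of the
quotient.

The closure of $T[\lambda]$ consists of finitely many orbits. Among them, choose
an orbit $O$ of least dimension such that $\Sigma(O)/\Gamma$ has an irreducible
component $W$ with
\begin{equation}\label{dimW}
\dim W\ge\dim O+g-c\,.
\end{equation}
Let $J\subset S$ be the set of coordinates which do not vanish on $O$. Being a
coset of an algebraic subgroup, $O$ is closed in the torus of points with
support $J$. Thus $\overline W\setminus W$ is the zero locus on $\overline W$ of
$\prod_{b\in J}\mu_b$, which is a section of a line bundle. If this locus were
not empty, it would have a component of dimension $\dim W-1$. The general point
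of that component would lie over an orbit $O'$ with $\dim O'\le\dim O-1$, and
(\ref{dimW}) would hold for $O'$. By the choice of $O$, we conclude that $W$ is
complete.

Suppose that $\dim O>0$. Then $J$ contains two points $b,b'$ whose difference is
not torsion. The ratio $\mu_b/\mu_{b'}$ trivializes the pull-back to $W$ of an
element of infinite order of $\Pic^0(X)$. By (\ref{dimW}), $W$ contains a
complete irreducible curve; let $C$ be its normalization. The map $C\to X$ is
not constant, because $O$ is affine. As $X$ is simple, $J(C)\to X$ is onto, so
that $\Pic^0(X)\to\Pic^0(C)$ has finite kernel. This is absurd.

Hence $O$ is finite, and $J$ is contained in a maximal packet $\alpha$. The
projection $[\mu]\mapsto[\mu_\alpha]$ is the identity on $O$, is continuous near
$O$, and maps $T[\lambda]$ onto the finite set
$T[\lambda_\alpha]=\chi(\Gamma)[\lambda_\alpha]$. So $O$ is this finite set, and
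the sets $\Sing f_\mu$, for $[\mu]\in O$, are translates of
$\Sing f_{\lambda_\alpha}$. Now (\ref{dimW}) gives the assertion.
\end{proof}

\begin{proof}[Proof of the Dichotomy]
Assume that (\ref{BD}) fails; in particular $g\ge2m+2$. Dropping the vanishing
terms of (\ref{sec}) lowers $m$, so we may assume that all $c_i$ are nonzero.
Let $S=\{\pm a_1,\dots,\pm a_{m+2}\}$. Then (\ref{sec}) reads $Q(f(z))=0$, where
\[
Q(w)=\sum_i c_i'\,w_{a_i}w_{-a_i}\,,\qquad c'_i\ne0\,,
\]
is a nondegenerate quadratic form on $\C^S$. Since $\chi_b\chi_{-b}=1$, the
group $T$ preserves $Q$. We also write $Q$ for the associated bilinear form.

Take $z_0$ with $f(z_0)\in(\C^*)^S$, and let $\lambda=\lambda(z_0)$ be the
linear form $Q(f(z_0),\cdot\,)$. Its coordinate $\lambda_b$ is a fixed nonzero
multiple of $\te_{-b}(z_0)$. Near $(z_0,1)$, the map $(z,t)\mapsto[t f(z)]$
sends $\C^g\times T$ to the quadric $\{Q=0\}$, whose dimension is
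$|S|-2\le2m+2$. Its fibre through $(z_0,1)$ has therefore codimension at most
$2m+2$. For $(z,t)$ in this fibre, the function
\[
z'\mapsto f_{t\lambda}(z')=Q\bigl(f(z_0),tf(z')\bigr)
\]
is proportional to $Q(tf(z),tf(z'))=Q(f(z),f(z'))$. Because $Q(f)\equiv0$, it
vanishes at $z'=z$ together with its differential. Thus Lemma \ref{l1} applies
with $c=2m+2$.

For each maximal packet $\alpha$, consider the closed algebraic cone
\[
Z_\alpha=\{\mu\in\C^\alpha\mid d(\mu)\ge g-2m-2\}\,.
\]
We have shown that the finitely many analytic sets
$\{z_0\mid\lambda(z_0)_\alpha\in Z_\alpha\}$ cover a dense open subset of
$\C^g$. So one of them is the whole of $\C^g$. For that $\alpha$, the cone
$Z_\alpha$ contains the cone over $Y_{-\alpha}$, after a relabelling and a
rescaling of the coordinates. Since (\ref{BD}) fails, $Z_\alpha$ contains no
coordinate vector, and so $Y_{-\alpha}$ contains no coordinate point. In
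particular $\dim Y_{-\alpha}\le|\alpha|-2\le2m+2$. If we had
$\dim Y_{-\alpha}=2m+2$, then $\alpha=S$ would consist of $2m+4$ points and
$Y_{-\alpha}$ would be the quadric $\{Q=0\}$. But in that case $a_i\ne-a_i$ for
all $i$, and the quadric passes through the coordinate points. Hence the packet
$-\alpha$ satisfies (\ref{dep}).
\end{proof}

\section{The proof of Theorems 1 and 2}

Let $S$ be a packet of $N$ points, and assume that $Y=Y_S$ has dimension
$\nu\le N-2$. Let $Y^\vee$ be the dual variety of $Y$, and let $e\le N-2$ be its
dimension. By (\ref{mult}), the diagonal matrices $\chi(\omega)$ preserve $Y$
and $Y^\vee$, on which they act through a finite group.

\begin{Lemma}\label{l2}
For every $[\lambda]\in Y^\vee$ one has $d(\lambda)\ge g-e$.
\end{Lemma}

\begin{proof}
Consider the pairs $(p,[\lambda])$, where $p\in X'$ is mapped by $f$ to a smooth
point of $Y$ and $\lambda$ is a hyperplane tangent to $Y$ at that point. The
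section $f_\lambda$ is singular at $p$. The closure of this set of pairs is an
irreducible projective variety of dimension $g+N-2-\nu\ge g$ which maps onto
$Y^\vee$. Every fibre has dimension at least $g-e$ and consists of singular
points of the corresponding section.
\end{proof}

\begin{Lemma}\label{l3}
Suppose that $\nu<g$, and that for some $\omega\in\Gamma$ the numbers
$\chi_b(\omega)$, $b\in S$, are distinct. Then $Y^\vee$ contains a coordinate
point.
\end{Lemma}

\begin{proof}
Let $\wt Y$ be an equivariant resolution of the closure of the graph of the
Gauss map of $Y$. We claim that $\wt Y$ carries no nonzero holomorphic $p$-form
with $p>0$. Such a form would pull back, under the dominant rational map
$X'\dashrightarrow\wt Y$, to a nonzero holomorphic form on $X'$, that is, to a
constant form. Its kernel would be a proper subspace of $\C^g$ containing the
tangent spaces to a general fibre. But this fibre has dimension $g-\nu>0$, so it
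generates $X'$ and its tangent spaces span $\C^g$. This proves the claim.

Consequently $H^p(\wt Y,\OO)=0$ for $p>0$, and by the holomorphic Lefschetz
formula \cite{ab} the automorphism $\chi(\omega)$ has a fixed point on $\wt Y$.
This point gives a $\nu$-plane $\Pi$ which is a limit of tangent spaces to $Y$
and is invariant under $\chi(\omega)$. The eigenvalues being distinct, $\Pi$ is
a coordinate subspace, so it lies in a coordinate hyperplane. Every hyperplane
containing $\Pi$ belongs to $Y^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that (\ref{BD}) fails, and let $S$ be the packet given by the Dichotomy.
Then $\nu\le2m+1<g$. Let $A$ be the finite group generated by the differences of
points of $S$. We look for a character of $A$ which is nontrivial on each
nonzero difference. In case (b) the group $A$ is cyclic, and we take a faithful
character. In case (a), put $n=m+2$. Up to sign there are at most $n^2$ nonzero
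differences, namely among the $2a_i$ and the $a_i\pm a_j$ with $i<j$. The
characters trivial on one of them form a subgroup of index at least $n^2$. These
subgroups all contain the trivial character, so they do not cover the character
group.

Every character of $A$ has the form $b\mapsto\chi_b(\omega)$, because no
nonzero $b$ is annihilated by all $\omega$. Thus Lemma \ref{l3} applies, and
Lemma \ref{l2} gives
\[
\dim\Sing\T\ge g-e\ge g-(N-2)\ge g-2m-2\,,
\]
contrary to our assumption.
\end{proof}

When no single multiplier separates the points of $S$, we replace $Y^\vee$ by
one of its secant varieties. For an irreducible closed cone $Z\subset\C^N$, let
$Z_j$ be the closure of the set of sums of $j$ vectors of $Z$. We use the
following fact, whose proof is given at the end of the section.

\begin{Lemma}\label{l4}
Let $Z\subset\C^N$, with $N\ge2$, be an irreducible closed cone of dimension
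$\delta>0$, and let $j=\lceil(N/\delta)\log N\rceil$. Then $Z_j$ contains a
nonzero linear subspace which is invariant under all linear automorphisms
of $\C^N$ preserving $Z$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume that (\ref{BD}) fails and that $g\ge(2m+4)(1+\log(2m+4))$. Let $S$
be the packet given by the Dichotomy, and apply Lemma \ref{l4} to the cone $Z$
over $Y^\vee$. Here $\delta=e+1$ and $N\le 2m+4$, so that
\[
je<N(1+\log N)\le g\,.
\]
In a simple abelian variety of dimension $g$, two subvarieties whose dimensions
add up to at least $g$ always meet (a theorem of Barth; see
\cite[Chapter 8]{deb2}). By Lemma \ref{l2}, any $j$ sections $f_\lambda$ with
$\lambda\in Z$ are therefore simultaneously singular along a subvariety of $X'$
of dimension at least $g-je$. So is their sum. By semicontinuity,
$d(\lambda)\ge g-je$ for all $\lambda\in Z_j$.

The characters $\chi_b$, $b\in S$, are distinct. Hence a nonzero subspace of
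$\C^S$ invariant under all the $\chi(\omega)$ contains a coordinate vector. It
follows that $\dim\Sing\T\ge g-je$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
We argue as in the construction of the Harder--Narasimhan filtration. For a
subspace $A\subset\C^N$, let $\tau(A)$ be the dimension of $A\cap T_zZ$ at a
general point $z\in Z$. Then
\[
\tau(A+B)+\tau(A\cap B)\ge\tau(A)+\tau(B)\,.
\]
Let $\rho$ be the maximum of $\tau(A)/\dim A$ over all $A\ne0$, so that
$\delta/N\le\rho\le1$. By the inequality above, the sum of two subspaces
achieving the maximum also achieves it. There is thus a largest such subspace
$A$, and it has the required invariance.

Choose general points $z_1,\dots,z_j$ of $Z$ one after the other, and put
$A_0=0$ and $A_i=A_{i-1}+(A\cap T_{z_i}Z)$. Then
\[
\dim A_i-\dim A_{i-1}=\tau(A)-\tau(A_{i-1})\ge\rho\,(\dim A-\dim A_{i-1})\,.
\]
Therefore $\dim A-\dim A_j\le N(1-\rho)^j<Ne^{-\rho j}\le1$, that is, $A_j=A$.
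The spaces $A\cap T_zZ$ form a vector bundle over a dense open subset of $Z$, so
this equality holds on a dense open set of $j$-tuples. The tangent space to
$Z_j$ at $z_1+\dots+z_j$ contains each $T_{z_i}Z$. Hence the constant vector
fields belonging to $A$ are tangent to $Z_j$, and $Z_j+A=Z_j$. Since $0\in Z_j$,
we get $A\subset Z_j$.
\end{proof}

\section{The proof of Theorem 3}

Fix $k\ge16$ divisible by $4$, and put $l=k-4$. Our theta divisor will be the
inverse image of a hyperplane section of a spinor variety, and we begin with
this hyperplane. The facts on spinors that we use are in \cite{che}.

Let $E$ have basis $e_1,\dots,e_k$. The space $V=E\oplus E^*$ acts on
$\bigwedge E$ by exterior product and contraction. We write $e_I$ for the
monomials in $\bigwedge E$ and $p_I$ for the corresponding coordinates. The
vectors
\[
\gamma_{2j-1}=e_j+e_j^*\,,\qquad\gamma_{2j}=\sqrt{-1}\,(e_j-e_j^*)
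\]
form an orthonormal basis, by which we identify $V$ with $\C^{2k}$. Let
$\SP\subset\PP(\bigwedge^{\rm even}E)$ be the variety of even pure spinors.
Sending a pure spinor $s$ to its annihilator $\Lambda\subset V$ identifies $\SP$
with one of the two families of $k$-dimensional isotropic subspaces. It has
dimension $k(k-1)/2$, and $\OO_\SP(2)$ is the Pl\"ucker bundle. Up to a scalar,
every pure spinor has the form
\begin{equation}\label{pure}
s=\exp(\beta)\wedge u_1\wedge\dots\wedge u_r\,,
\end{equation}
where $\beta\in\bigwedge^2E$ and $u_1,\dots,u_r$ is a basis of $\Lambda\cap E$.

Let $G$ be the group of diagonal matrices of size $2k$, with entries $\pm1$ and
determinant $1$, taken modulo $\pm\mathrm{Id}$. It has order $2^{2k-2}$. The
change of the signs in an even set $J$ acts on $\PP(\bigwedge^{\rm even}E)$ as
$\prod_{j\in J}\gamma_j$. These products span the even Clifford algebra, so $G$
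preserves no proper projective subspace.

Put $K=\{1,2,3,4\}$ and $K'=\{5,\dots,k\}$. Write $V=V_0\oplus F\oplus F^*$,
where $V_0$ is spanned by the $e_j,e_j^*$ with $j\in K$, and $F$, $F^*$ are
spanned by the $e_j$, respectively the $e_j^*$, with $j\in K'$. We expand a
spinor as
\[
s=\sum_{I\subset K'}s_I\wedge e_I\,,\qquad
s_I\in\textstyle\bigwedge\langle e_1,\dots,e_4\rangle\,.
\]
Let $\ell_1,\dots,\ell_8$ be the linear forms $p_J\pm p_{K\setminus J}$, for
$J=\emptyset,\{1,2\},\{1,3\},\{1,4\}$, numbered so that $\ell_1=p_\emptyset+p_K$.
We define sixteen linearly independent forms by
\[
x_i(s)=\ell_i(s_\emptyset+s_{K'})\,,\qquad y_i(s)=\ell_i(s_\emptyset-s_{K'})\,.
\]

\begin{Lemma}\label{l5}
{\rm (i)} For suitable signs, $\sum_{i=1}^8\pm\,x_iy_i$ vanishes on $\SP$.

{\rm (ii)} The hyperplane $\{x_1=0\}$ is preserved by a subgroup $G_0\subset G$
of order $2^{k-1}$. There are $\epsilon_1,\dots,\epsilon_8,\eta\in G$ such that
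$\epsilon_i$ carries it to $\{x_i=0\}$ and $\epsilon_i\eta$ carries it to
$\{y_i=0\}$.

{\rm (iii)} The singular locus of $\SP\cap\{x_1=0\}$ has codimension at least
$18$ in $\SP$.
\end{Lemma}

\begin{proof}
Consider the operators
\[
\zeta_j=\gamma_{2j-1}\gamma_{2j}\,,\qquad
\xi=\prod_{j\in K}\gamma_{2j-1}\,,\qquad\xi'=\prod_{j\in K'}\gamma_{2j-1}\,.
\]
Up to a constant factor, $\zeta_j$ changes the sign of the $e_I$ with $j\in I$.
The operators $\xi$ and $\xi'$ permute the monomials up to sign, replacing $I$
by its symmetric difference with $K$, respectively $K'$. As $|K|$ and $|K'|$ are
divisible by $4$, they are involutions, and they permute
$1,e_K,e_{K'},e_{K\cup K'}$ without signs.

(i) Let
\[
q=p_\emptyset p_{1234}-p_{12}p_{34}+p_{13}p_{24}-p_{14}p_{23}
=\tfrac14\textstyle\sum_i\pm\,\ell_i^2\,.
\]
We have $q(s_\emptyset)=0$ for $s=\exp(\beta)$, hence on all of $\SP$. Applying
$\xi'$, we get $q(s_{K'})=0$ as well. The difference of these two equations is
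the required one.

(ii) Let $G_0$ be generated by $\xi$, $\xi'$ and the $\zeta_i\zeta_j$ with $i,j$
both in $K$ or both in $K'$. These operators preserve
$x_1=p_\emptyset+p_K+p_{K'}+p_{K\cup K'}$ up to a scalar. The corresponding
diagonal matrices generate a group of order $2^2\cdot2^{k-2}$ containing
$-\mathrm{Id}$, so $|G_0|=2^{k-1}$. For the $\epsilon_i$ we take
$1,\gamma_1\gamma_3,\gamma_1\gamma_5,\gamma_1\gamma_7$ and their products with
$\zeta_1$, and we take $\eta=\zeta_5$.

(iii) Let $s$ be a singular point of the hyperplane section, with annihilator
$\Lambda$. For $v\in V_0$ and $j\in K'$, the operators $ve_j^*$ and $ve_j$
belong to the Lie algebra of the spin group. Hence
$x_1(ve_j^*s)=x_1(ve_js)=0$, that is,
\[
\ell_1\bigl(v\,s_{\{j\}}\bigr)=\ell_1\bigl(v\,s_{K'\setminus\{j\}}\bigr)=0\,.
\]
As $v$ runs through $e_i^*$ and $e_i$, with $i\in K$, the form $\ell_1(v\,\cdot)$
runs, up to sign, through the eight coordinates of
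$\bigwedge^{\rm odd}\langle e_1,\dots,e_4\rangle$. Therefore
\begin{equation}\label{van}
s_{\{j\}}=0\,,\qquad s_{K'\setminus\{j\}}=0\qquad\text{for all }j\in K'\,.
\end{equation}

Say that $\Lambda$ \emph{splits} if it is the sum of its intersections with
$V_0$ and with $F\oplus F^*$. We claim that the first half of (\ref{van})
implies that $\Lambda$ splits or $\dim(\Lambda\cap F)\ge2$. The projection of
$\Lambda\cap(V_0\oplus F)$ to $V_0$ is isotropic. Acting by the Clifford group
of $V_0$, which affects neither the hypothesis nor the conclusion, we may assume
that this projection meets $\langle e_1,\dots,e_4\rangle$ trivially. Then
$\Lambda\cap E=\Lambda\cap F$, and we look at (\ref{pure}). If $r=1$, the term
$u_1\in F$ makes some $s_{\{j\}}$ nonzero. If $r=0$, the coefficient of
$e_i\wedge e_j$ in $\beta$, for $i\in K$ and $j\in K'$, is a coefficient of
$s_{\{j\}}$. So these coefficients vanish and $\Lambda$ splits. This proves the
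claim. Applying $\xi'$, which exchanges $F$ and $F^*$, we see that the second
half of (\ref{van}) gives the same alternative for $F^*$.

The subspaces that split form a set of dimension $6+l(l-1)/2$, that is, of
codimension $4l\ge48$. Any other singular point contains a $2$-plane in $F$ and
an orthogonal $2$-plane in $F^*$. Such pairs of planes depend on
$2(l-2)+2(l-4)=4l-12$ parameters. The points of $\SP$ containing a given
isotropic $4$-space form a set of dimension $l(l-1)/2$, that is, of codimension
$4l+6$. Finally $(4l+6)-(4l-12)=18$.
\end{proof}

We now turn to curves. Let $\pi:\wt C\to C$ be a double covering of a smooth
curve of genus $h\ge1$, with involution $\iota$ and ramification divisor
$R=r_1+\dots+r_{2k}$. Set
\[
P=\{L\in\Pic(\wt C)\mid L\otimes\iota^*L\cong\omega_{\wt C}(R)\}\,.
\]
We recall from \cite{mum2} that $\pi^*$ is injective, so that $P$ is the fibre
of the norm map over $\omega_C(\pi_*R)$. It is a translate of the Prym variety,
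which is the abelian subvariety of $J(\wt C)$ complementary to $\pi^*J(C)$. Its
dimension is $g=h+k-1$, and the principal polarization of $J(\wt C)$ induces on
it a polarization with Euler characteristic $2^h$.

A \emph{framing} of $L\in P$ consists of an isomorphism
$\mu:L\otimes\iota^*L\to\omega_{\wt C}(R)$ and of vectors $v_j\in L_{r_j}$ with
$\Res_{r_j}\mu(v_j\otimes v_j)=1$. Note that $\mu$ is automatically
$\iota$-equivariant, since it is unique up to a scalar and $\iota$ acts
trivially on the fibres of both sides at $r_1$. The isomorphism classes of
framed bundles form a principal covering $\widehat P\to P$ with group
$\{\pm1\}^{2k}/\pm\mathrm{Id}$.

A character of this group is given by an even set $J$ of indices. The associated
line bundle on $P$ has fibre $\bigotimes_{j\in J}(L_{r_j}\otimes L_{r_1}^{-1})$
at $L$. Up to sign, it is the image of $\sum_{j\in J}(r_j-r_1)$ under the map
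$J(\wt C)\to\Pic^0(P)$, whose kernel is $\pi^*J(C)$. So it is trivial if and
only if $\OO(\sum_{j\in J}r_j)$ is a pull-back from $C$. This happens exactly
when $\iota$ acts by the same sign on all the fibres of this bundle over $R$,
that is, when $|J|$ is $0$ or $2k$. Hence $\widehat P$ has two connected
components, exchanged by the odd sign changes. Each of them is an abelian
variety, once an origin is chosen, and $G$ acts on it freely by translations.

Suppose that $h^0(L(-R))=0$. Then $h^1(L)=h^0(\iota^*L(-R))=0$, and
$h^0(L)=\chi(L)=k$. By means of a framing, evaluation on $R$ embeds $H^0(L)$ in
$\C^{2k}$. The image is isotropic, by the residue theorem applied to the forms
$\mu(s\otimes\iota^*s)$. Let $\wt P$ be the component of $\widehat P$ for which
these subspaces belong to the family $\SP$. We obtain a $G$-equivariant morphism
\[
\psi:U\longrightarrow\SP\,,\qquad U=\{h^0(L(-R))=0\}\subset\wt P\,.
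\]
If $L(-R)=\OO(D)$ with $D$ effective, then $\pi_*D\in|\omega_C|$, and each
divisor on $C$ comes from finitely many $D$. Therefore
\begin{equation}\label{base}
\dim(\wt P\setminus U)\le h-1=g-k\,.
\end{equation}
In particular $\psi^*\OO_\SP(1)$ extends to a line bundle $M$ on $\wt P$, and
the $\psi^*x_i$, $\psi^*y_i$ extend to sections of $M$. They are nonzero,
because the linear span of $\psi(U)$ is $G$-invariant. By Lemma \ref{l5} (ii)
the divisor of $\psi^*x_1$ is $G_0$-invariant. It is therefore the pull-back of
a divisor $\T$ on the abelian variety
\[
X=\wt P/G_0\,.
\]

\begin{Lemma}\label{l6}
The divisor $\T$ is a principal polarization, and the Kummer variety of $(X,\T)$
has an $8$-secant $6$-plane through the images of eight points of order $4$.
\end{Lemma}

\begin{proof}
Let $\mathcal L$ be the pull-back to $\wt C\times\wt P$ of the Poincar\'e bundle
which is trivial along $r_1$, and let $p$ be the projection to $\wt P$. The
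ratios $v_j/v_1$ trivialize $\mathcal L$ along all the $r_j$. So, over $U$, the
pull-back by $\psi$ of the tautological subbundle is $p_*\mathcal L$, and
$M^2\cong(\det Rp_*\mathcal L)^{-1}$. The class of the last bundle is the
pull-back of the principal polarization of $J(\wt C)$
\cite[Chapter VII]{acgh}. Thus $M$ is ample and
\[
2^g\chi(M)=\chi(M^2)=|G|\cdot2^h=2^{2k-2+h}\,.
\]
This gives $\chi(M)=2^{k-1}=|G_0|$, and so $\chi(\OO_X(\T))=1$.

Choose the origin of $X$ so that $\T$ is symmetric. The elements $\epsilon_i$
and $\eta$ act on $X$ as translations by $2$-torsion points, which we denote by
the same letters. The sixteen points $\epsilon_i$, $\epsilon_i+\eta$ are
distinct, because the sixteen hyperplanes in Lemma \ref{l5} (ii) are. Choose $b$
with $2b=\eta$, and put $a_i=\epsilon_i+b$. These points have order $4$ and have
distinct images under $\kappa$. The eight functions
\[
\te(z+b+a_i)\,\te(z+b-a_i)
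\]
are sections of one line bundle on $X$. The divisor of the $i$-th of them is the
sum of the translates of $\T$ by $\epsilon_i+\eta$ and by $\epsilon_i$. Hence
this line bundle pulls back to $M^2$, and the $i$-th section pulls back to a
nonzero multiple of $\psi^*(x_iy_i)$. By Lemma \ref{l5} (i) the eight sections
are linearly dependent, which is (\ref{sec}) with $m=6$.
\end{proof}

To transfer Lemma \ref{l5} (iii) to $\T$ we need a transversality statement,
which we establish for a special family of coverings. Let $\mathcal B$ be the
space of forms of degree $2k$ in $x,y,t$ which are monic in $x$, even in $t$,
and define a smooth plane curve $\wt C$. It is a nonempty open subset of an
affine space. Let $\iota$ be induced by $t\mapsto-t$. Since the form is even in
$t$, and also in $(x,y)$, smoothness implies that $\wt C$ is transverse to the
line $\{t=0\}$ and misses the point $(0:0:1)$. So $R$ is cut out by this line.
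By the Hurwitz formula, $h=(k-1)^2$ and $g=k(k-1)$.

Over a small ball $\Delta\subset\mathcal B$ we can number the ramification
points. The open sets $U$ then form a smooth family $\mathcal U\to\Delta$, and
the maps $\psi$ define a holomorphic map $\Psi:\mathcal U\to\SP$.

\begin{Lemma}\label{l7}
The map $\Psi$ is a submersion.
\end{Lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mathcal D\subset\mathcal U$ be the divisor of $\Psi^*x_1$. By Lemmas
\ref{l5} (iii) and \ref{l7}, $\Sing\mathcal D$ has codimension at least $18$ in
$\mathcal U$. We apply Sard's theorem to the projections to $\Delta$ of the
smooth part of $\mathcal D$ and of the strata of $\Sing\mathcal D$. For almost
every point of $\Delta$ it shows that the divisor of $\psi^*x_1$ in $U$ is
singular only along $U\cap\Sing\mathcal D$, and that this set has codimension at
least $18$ in $U$. Together with (\ref{base}), this gives
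\begin{equation}\label{small}
\dim\Sing\T\le\max(g-18,\,g-k)\le g-16\,.
\end{equation}

Now deform such a covering among all double coverings of curves of genus $h$
with $2k$ branch points. The pair $(X,\T)$ deforms with it, and Lemma \ref{l6}
holds for every member of the family. By semicontinuity, (\ref{small}) holds for
all small deformations. By a theorem of Biswas and Paranjape
\cite[Theorem 5]{bp}, the Prym variety of a very general double covering, with
given genus and number of branch points, has the full symplectic group as its
Mumford--Tate group. In particular its endomorphism ring is $\mathbb Z$. As $X$
is isogenous to the Prym variety, a very general small deformation has all the
required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l7}]
Fix a point $(\wt C,L,\mu,v_1,\dots,v_{2k})$ of $\mathcal U$, with image
$\Lambda\in\SP$. Let $\varphi=(y:t):\wt C\to\PP^1$. This map has degree $2k$, it
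carries $\iota$ to the involution $\sigma:t\mapsto-t$, and $R$ is its fibre over
the point $o=(1:0)$. The bundle $\mathcal E=\varphi_*L$ satisfies
$H^0(\mathcal E(-1))=H^1(\mathcal E)=0$. It is thus a sum of copies of $\OO$ and
$\OO(-1)$, and
\begin{equation}\label{rigid}
H^1(\PP^1,\End\mathcal E)=0\,.
\end{equation}
By duality for the finite map $\varphi$, the trace of $\mu$ is a perfect pairing
\[
B:\mathcal E\otimes\sigma^*\mathcal E\longrightarrow\omega_{\PP^1}(o)\,,
\]
and it is symmetric with respect to $\sigma$ because $\mu$ is equivariant. The
residue of $B$ at $o$ is the quadratic form on
$\mathcal E_o=\bigoplus L_{r_j}$ for which the $v_j$ are orthonormal. We use the
$v_j$ to identify $\mathcal E_o$ with $\C^{2k}$, so that $\Lambda$ is the image
of $H^0(\mathcal E)$.

Linearize $\OO(1)$ so that $y$ is $\sigma$-invariant, and trivialize it at $o$
by $y$. Taking adjoints with respect to $B$ is then a linear involution of
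$H^0((\End\mathcal E)(1))$ which induces transposition on $\End\mathcal E_o$. By
(\ref{rigid}), evaluation at $o$ is surjective. Averaging, we see that every
symmetric matrix is the value at $o$ of a self-adjoint section.

Multiplication by $x$ is a self-adjoint section $\Phi$, and $\Phi(o)$ is
diagonal with distinct eigenvalues. For $u\in SO(2k)$ we can therefore choose
self-adjoint sections $\Phi_u$, holomorphic in $u$, such that
\[
\Phi_1=\Phi\,,\qquad\Phi_u(o)=u\,\Phi(o)\,u^{-1}\,.
\]
By self-adjointness, the form $\det(x-\Phi_u)$ is even in $t$. For $u$ near $1$
it belongs to $\Delta$ and defines a smooth curve $\wt C_u$. By the spectral
correspondence \cite{bnr}, the pair $(\mathcal E,\Phi_u)$ is the direct image of
a line bundle $L_u$ on $\wt C_u$, with $x$ acting as $\Phi_u$. Self-adjointness
also says that the isomorphism
\[
\mathcal E\longrightarrow
\mathcal Hom\bigl(\sigma^*\mathcal E,\omega_{\PP^1}(o)\bigr)
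\]
given by $B$ is linear over $\OO_{\wt C_u}$. By duality again, $B$ is the trace
of an isomorphism $\mu_u:L_u\otimes\iota^*L_u\to\omega_{\wt C_u}(R)$. The fibres
of $L_u$ at the ramification points are the eigenlines of $\Phi_u(o)$, so the
orthonormal vectors $uv_j$ complete $\mu_u$ to a framing.

We have constructed a holomorphic map from a neighbourhood of $1$ in $SO(2k)$ to
$\mathcal U$, passing through the given point. Since $H^0(L_u)=H^0(\mathcal E)$,
its composition with $\Psi$ is $u\mapsto u^{-1}\Lambda$. This is a submersion,
because $SO(2k)$ acts transitively on $\SP$.
\end{proof}

\section{Final remarks}

The example shows where the proof of Theorem \ref{t1} uses its hypothesis. The
sixteen points $\pm a_i$ of Lemma \ref{l6} form a packet whose differences have
order $2$. Every multiplier then has at most two eigenvalues, and Lemma \ref{l3}
does not apply. Besides (\ref{sec}), the sixteen translates of $\te$ satisfy a
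second quadratic relation, which comes from $q(s_\emptyset)+q(s_{K'})=0$. This
is the situation described by (\ref{dep}).

Theorems \ref{t1} and \ref{t2} can also be read as statements on the Kummer
embedding. If $X$ is simple and $\T$ is smooth, then any $n$ distinct points
$\kappa(a_i)$ are linearly independent as long as $2n(1+\log2n)\le g$. If no
nonzero $a_i\pm a_j$ has order less than $n^2$, it is enough that $2n-2\le g$.

We do not know whether (\ref{BD}) can fail for a simple $X$ when $2\le m\le5$,
nor whether the logarithm in Theorem \ref{t2} can be replaced by a constant.
Secants through infinitely near points are not treated here.

\end{document}
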